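\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dmin}{\delta_{\min}}

\begin{document}

\title{Level Set Dynamics and the Non-formation of Fronts\\
in the 2D Quasi-geostrophic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a temperature front of the 2D quasi-geostrophic equation cannot
collapse along an arc, in finite or in infinite time, as long as the two closed
curves that bound it stay uniformly $C^1$. Nothing is assumed about the spacing
of the level sets or about the temperature inside the front. Earlier results
assume that the front thins uniformly along its length and allow double
exponential thinning. Our lower bound is independent of time. It follows from a
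local Harnack-type inequality for the thickness, which needs only a bound on
the slopes of the curves. If the temperature is H\"older continuous on the two
sides of a $C^{1,\gamma_0}$ front, the thickness can vanish only to finite
order. A direction field that is H\"older continuous with exponent close to $1$
then prevents collapse even at a single point.
\end{abstract}

\section{Introduction}

The two-dimensional quasi-geostrophic (2D QG) equation is
\begin{equation}\label{eq:qg}
  \theta_t+u\cdot\nabla\theta=0,\qquad
  u=\nabla^{\bot}\psi=(-\partial_2\psi,\partial_1\psi),\qquad
  \psi=(-\triangle)^{-\frac12}(-\theta).
\end{equation}
Constantin-Majda-Tabak \cite{CMT} asked whether a smooth temperature $\theta$
can develop a sharp front, that is, whether level curves carrying different
temperatures can come together. They showed that a singularity at time $T$
requires $\int_0^T\Omega(t)\dd t=\infty$, where
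$\Omega(t)=\|\nabla^\bot\theta(\cdot,t)\|_{L^\infty}$. They also showed that no
singularity occurs where the direction field
$\xi=\nabla^\bot\theta/|\nabla^\bot\theta|$ stays smooth. Later computations,
such as those of Ohkitani-Yamada \cite{OY}, were fitted by double exponential
growth of $\Omega$.

Several theorems bound the growth by this rate. Cordoba \cite{C} proved that a
simple hyperbolic saddle closes at most double exponentially. Cordoba-Fefferman
\cite{CF} considered two level curves that are graphs over an interval, at
vertical distance $\delta(x,t)$. They proved $\delta\ge\exp(-e^{At+B})$ when
the collapse is \emph{semi-uniform}, meaning $\min_x\delta\ge c\max_x\delta$.
Deng-Hou-Li-Yu \cite{DHLY} bounded $\Omega$ by a double exponential when the
largest gradients lie on a level set segment of length $O(1)$ along which the
curvature and $\nabla\cdot\xi$ are bounded; see also Hou-Shi \cite{HS}. The
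bound on $\nabla\cdot\xi$ makes $|\nabla^\bot\theta|$ comparable along the
segment, so it plays the same role as semi-uniformity. For patches,
Gancedo-Strain \cite{GS} excluded a splash of two regular arcs. Jeon-Zlato\v{s}
\cite{JZ} treated any number of arcs for less singular velocity laws, and
pointed out that their estimates do not reach \eqref{eq:qg} once a third arc is
present.

The theorems of \cite{CF} and \cite{DHLY} leave two questions open. Can a front
with regular level curves form if it thins \emph{non-uniformly}? And can it form
as $t\to\infty$, at the double exponential rate or at any other? In this paper
we show that, for collapse along an arc, the answer to both is no.

Those theorems apply Gronwall's inequality to an upper bound for the velocity.
We use a lower bound as well. The fluid inside a front of thickness $\delta$
moves along the front, in a fixed direction, with speed comparable to
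$\log(1/\delta)$. Thus $\delta$ obeys a conservation law of Burgers type, in
which thin parts travel faster than thick parts. A very thin arc just
downstream of a thick one must then have come from a shock a moment earlier,
and the distance between two continuous graphs has no shocks. So thinness
propagates upstream. On a closed curve it propagates all the way around, which
contradicts conservation of area.

The conservation law for $\delta$ and the upper bound on its flux are taken
from \cite{CF}. The logarithmic speed is familiar from the work on almost sharp
fronts of Cordoba-Fefferman-Rodrigo \cite{CFR} and Fefferman-Rodrigo \cite{FR}.
Our key estimate uses the comparison argument for Hamilton-Jacobi equations of
Crandall-Lions \cite{CL}, and may be viewed as a version of Oleinik's one-sided
inequality \cite{O} for a flux that is known only up to large errors.

Our results concern fronts, across which the temperature has a net jump. They
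do not cover thin filaments with equal temperatures on the two sides, such as
those in the cascade computed by Scott-Dritschel \cite{SD}, nor the core of a
closing saddle. In particular they do not decide whether $\Omega$ can blow up.

Section \ref{sec:main} states the theorems. Section \ref{sec:proofs} computes
the flux through a front, derives the key estimate, and gives the proofs.

\section{Main Results}\label{sec:main}

Throughout, $\theta$ is the classical solution of \eqref{eq:qg} on
$\R^2\times[0,T)$, $T\le\infty$, with $\theta_0\in L^1\cap H^s$ for some $s>2$.
We write $\omega=\sup\theta_0-\inf\theta_0$. We fix temperatures $a<b$ and
assume that the jump $\mu=b-a$ is at most $\omega$.

We begin with a local statement. Fix $R,\tau>0$ and $0<r\le1$. Let $f<g$ be
$C^1$ functions on $[-2R-r,r]\times[t_0-\tau,t_0]$ whose graphs $x_2=f(x_1,t)$
and $x_2=g(x_1,t)$ move with the flow. The main example is a pair of level
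curves. Let $\delta=g-f$ be the thickness and $X(x,t)=(x,\frac12(f+g))$ the
midpoint. We assume the following for $t\in[t_0-\tau,t_0]$.
\begin{itemize}
\item (H1). $|f_x|,|g_x|\le\tan\alpha$ for some $\alpha\in[0,\pi/2)$.
\item (H2). In each disc $B(X(x,t),r)$ with $-2R\le x\le0$, we have
  $\theta\ge b$ above the graph of $g$, $\theta\le a$ below the graph of $f$,
  and $\theta(y_1,y_2)-\theta(y_1,y_2')\ge-\nu$ whenever $y_2>y_2'$. Here
  $\nu\in[0,\omega]$ is a constant with $\mu\cos\alpha>\nu(1-\cos\alpha)$.
\end{itemize}
If $\theta$ increases with $x_2$ near the front, then $\nu=0$ and every bound
on the slopes is admissible. If the slopes are small in terms of $\mu/\omega$,
then $\nu=\omega$ is admissible and no monotonicity is needed. Under these
assumptions a thin front flows to the right, so upstream is to the left. We
measure thinness by
\[
  N(\ell)=-\log\Big(\frac1\ell\int_{-\ell}^0\delta(x,t_0)\dd x\Big).
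\]

\begin{theorem}\label{thm:harnack}
Assume \textup{(H1)} and \textup{(H2)}. Then for $0<\ell<R$,
\begin{equation}\label{eq:harnack}
  N(\ell)\le C\Big(\frac R\ell\Big)^{\gamma}
  \Big(1+\frac1\tau+\max\{N(R),0\}\Big).
\end{equation}
The exponent $\gamma>0$ depends only on $\mu/\omega$, $\nu/\omega$ and
$\alpha$. The constant $C$ depends only on these and on $\omega$,
$\|\theta_0\|_{L^2}$, $r$ and $R$. Neither depends on $t_0$ or on the size of
$\nabla\theta$.
\end{theorem}

\begin{remark}
Suppose (H1) and (H2) hold for all $t<T$, and the mean thickness over $[-R,0]$
stays bounded below. Then the mean thickness over $[-\ell,0]$ has a positive
lower bound that is independent of time, for every $\ell$. Equivalently, if an
arc collapses, then so does the whole front upstream of it, as far as (H1) and
(H2) extend.
\end{remark}

\begin{remark}
The equation is invariant under
$\theta(x_1,x_2,t)\mapsto\theta(-x_1,x_2,-t)$. Hence \eqref{eq:harnack} also
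holds with upstream and downstream exchanged, if the hypotheses hold for a time
$\tau$ after $t_0$. Take monotone data with nearly flat level curves, whose
mean thickness is $e^{-n}$ on $[0,\ell]$ and of a fixed size on $[0,R]$, and
let $n$ be large. Whatever $\alpha<\pi/2$ is chosen, within time $C/n$ the
solution must violate (H1) or (H2), or cease to be classical. In this sense
such a front breaks like a wave.
\end{remark}

For closed curves, the thickness upstream is supplied by conservation of area.
Let $D(t)$, $0\le t<T$, be a bounded Jordan domain carried by the flow. We call
it \emph{uniformly $C^1$} if there are $r_0\in(0,1]$ and a nondecreasing
function $\vartheta\le1$ with $\vartheta(0+)=0$ such that the following holds.
For each $t$ and $P\in\partial D(t)$, take positively oriented orthonormal
coordinates centered at $P$, with $e_2$ the inner normal. Then in the square
$(-r_0,r_0)^2$ the set $D(t)$ is given by $x_2>h(x_1)$, where $h\in C^1$ and
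$|h'(x_1)|\le\vartheta(|x_1|)$. Bounded curvature and a bounded chord-arc
constant are sufficient.

A \emph{regular front} is a pair of uniformly $C^1$ domains with
$\overline{D_b(t)}\subset D_a(t)$ such that $\theta\ge b$ in $D_b(t)$ and
$\theta\le a$ outside $D_a(t)$, at least within distance $r_0$ of the
respective boundaries $\Gamma_b(t)$ and $\Gamma_a(t)$. These two inequalities
are automatic if $D_z(t)=\{\theta(\cdot,t)>z\}$. We put
\[
  F(t)=D_a(t)\setminus\overline{D_b(t)},\qquad
  S(\ell)=\inf_{t<T}\ \inf_{P\in\Gamma_b(t)}|F(t)\cap B(P,\ell)|,
\]
and $\dmin(t)=\dist(\Gamma_a(t),\Gamma_b(t))$.

\begin{theorem}\label{thm:arc}
For every regular front, $S(\ell)>0$ for every $\ell>0$. Thus the front does
not collapse along any arc, whether $T$ is finite or infinite.
\end{theorem}

\begin{remark}
No hypothesis is made on $\nabla\cdot\xi$, or on $\theta$ inside $F(t)$. If a
regular front is semi-uniform on an arc of fixed length, then its thickness
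there is bounded below by a constant, in place of the double exponential of
\cite{CF}.
\end{remark}

To exclude collapse at a single point we need more. Define
\[
  \sigma(r)=\sup\dist\big(\theta(y,t),[a,b]\big),
\]
where the supremum is over $t<T$ and over the points $y\notin F(t)$ within
distance $r$ of both curves, and is $0$ if there are no such points. This
measures the regularity of the two sides of the front. It vanishes for small
$r$ if $\theta$ equals $a$ and $b$ on the two sides. Below, $\xi$ denotes the
clockwise unit tangent of either curve. For a regular level curve this agrees
with the earlier definition.

\begin{theorem}\label{thm:point}
Consider a regular front with $\vartheta(r)+\sigma(r)\le C_0r^{\gamma_0}$ for
some $\gamma_0>0$. Let $p=C_*\omega/\mu$, where $C_*\geq 1$ is a suitable
absolute constant. Then there is $c>0$ such that
\begin{equation}\label{eq:power}
  S(\ell)\ge c\,\ell^{1+p}\qquad\text{for }0<\ell\le1 .
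\end{equation}
Suppose in addition that, for some $\beta\in(1-1/p,1)$,
\begin{equation}\label{eq:holder}
  |\xi(P,t)-\xi(P',t)|\le C_0|P-P'|^\beta
  \qquad\text{for }P\in\Gamma_a(t),\ P'\in\Gamma_b(t),\ t<T.
\end{equation}
Then $\inf_{t<T}\dmin(t)>0$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:holder} does not by itself keep the curves apart, since it
allows the profile $\delta=|x|^{1/(1-\beta)}$. It is the dynamics that excludes
this profile. Suppose also that the largest gradient is due to the front, in
the sense that $\Omega\le\Phi(1/\dmin)$ for some increasing function $\Phi$.
Then $\Omega$ is bounded on $[0,T)$, and by \cite{CMT} there is no blow-up at
$T$. For such solutions a H\"older condition on $\xi$ replaces the Lipschitz
conditions of \cite{CMT,DHLY}.
\end{remark}

Our last result applies to all the level curves in a ring at once. No
regularity is assumed for the sides of the fronts that might form inside it.

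\begin{theorem}\label{thm:modulus}
Suppose that $\{\theta(\cdot,t)>z\}$ is a uniformly $C^1$ Jordan domain for
each $z\in[a,b]$, and that $\nabla\theta\ne0$ on
$G(t)=\{a\le\theta(\cdot,t)\le b\}$. Suppose that
$\dist(\theta(y,t),[a,b])\to0$ as $\dist(y,G(t))\to0$, uniformly in $t$. If for
some $k\ge1$
\[
  |\xi(y,t)-\xi(y',t)|\le C_0|y-y'|\log^k\frac1{|y-y'|}
  \qquad\text{for }y,y'\in G(t),\ |y-y'|\le\tfrac12,
\]
then $\theta(\cdot,t)$ has a modulus of continuity on $G(t)$ that is
independent of $t<T$.
\end{theorem}

For $k>1$ this modulus of $\xi$ violates Osgood's condition, so again the
geometry alone would allow level curves to merge.

\section{Level Set Dynamics and Proofs of the Theorems}\label{sec:proofs}

\subsection{Level set dynamics and key estimate}

We use the following conventions.
\begin{itemize}
\item $C$ and $c$ are positive constants that may depend on the data of the
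  theorem being proved, but not on time. The constant implied by $O(\cdot)$ is
  always absolute.
\item $\langle\delta\rangle_J$ is the mean of $\delta(\cdot,t_0)$ over an
  interval $J$.
\item $e_\varphi=(\cos\varphi,\sin\varphi)$ and $\log^+=\max\{\log,0\}$.
\end{itemize}
We will use that $\|\theta\|_{L^\infty}\le\omega$, that
$\|u\|_{L^2}=\|\theta\|_{L^2}=\|\theta_0\|_{L^2}$, and that \eqref{eq:qg} is
invariant under rotations and translations.

\subsubsection{The flux through a front}

A graph that moves with the flow satisfies
$f_t=u_2-u_1f_x=\partial_x[\psi(x,f,t)]$. Hence, as in \cite{CF},
\begin{equation}\label{eq:cons}
  \delta_t+Q_x=0,\qquad Q(x,t)=\psi(x,f,t)-\psi(x,g,t).
\end{equation}
The ratio $Q/\delta$ is the mean of $u_1$ across the front. We express it
through
\[
  I(\rho)=\int_0^\pi\big[\theta(X+\rho e_\varphi)-\theta(X+\rho e_{-\varphi})\big]
  \sin\varphi\dd\varphi .
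\]

\begin{lemma}\label{lem:flux}
For each $r>0$ there is a function $V_r(y,t)$ such that, wherever
$\delta\le r$,
\begin{equation}\label{eq:flux}
  \frac Q\delta=\frac1{2\pi}\int_\delta^rI(\rho)\frac{\dd\rho}\rho
  +V_r(X,t)+O(\omega).
\end{equation}
It satisfies $V_r=O(\|\theta_0\|_{L^2}/r)$, $\nabla V_r=O(\omega/r)$ and
$\partial_tV_r=O(\|\theta_0\|_{L^2}^2/r^3)$.
\end{lemma}

\begin{proof}
Since $\psi=-\frac1{2\pi}|\cdot|^{-1}*\theta$, we have
$Q=\frac1{2\pi}\int\theta(X+z)k(z)\dd z$ with
\[
  k(z)=\frac1{|z-\frac\delta2e_2|}-\frac1{|z+\frac\delta2e_2|}
  =\int_{-\delta/2}^{\delta/2}\frac{z_2-h}{|z-he_2|^3}\dd h .
\]
Here $\int_{|z|\le\delta}|k|=O(\delta)$, and
$k(z)/\delta=z_2|z|^{-3}+O(\delta|z|^{-3})$ for $|z|>\delta$. Therefore
\[
  \frac Q\delta=\frac1{2\pi}\int_{|z|>\delta}\theta(X+z)\frac{z_2}{|z|^3}\dd z
  +O(\omega).
\]
Fix a smooth radial function $\chi$ that vanishes for $|z|\le1$ and equals $1$
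for $|z|\ge2$. Let
\[
  V_r(y,t)=\frac1{2\pi}\int\chi(z/r)\,\theta(y+z,t)\frac{z_2}{|z|^3}\dd z .
\]
What is left over in $r<|z|<2r$ is $O(\omega)$. Writing the region
$\delta<|z|<r$ in polar coordinates gives \eqref{eq:flux}. The kernel of $V_r$
has $L^2$ norm $O(1/r)$. Its gradient has $L^1$ norm $O(1/r)$ and $L^\infty$
norm $O(1/r^3)$. The three bounds follow, the last one from
$\theta_t=-\nabla\cdot(u\theta)$.
\end{proof}

If (H1) holds, then for $\delta<\rho<r$ and
\begin{equation}\label{eq:angles}
  \alpha+\delta/\rho<\varphi<\pi-\alpha-\delta/\rho,
\end{equation}
the point $X+\rho e_\varphi$ lies above the graph of $g$ and
$X+\rho e_{-\varphi}$ lies below the graph of $f$. Indeed, for
$\varphi\le\pi/2$,
\[
  \rho\sin\varphi-\rho\cos\varphi\tan\alpha\ge\rho\sin(\varphi-\alpha)>\delta/2,
\]
and the case $\varphi\ge\pi/2$ is symmetric.

\begin{lemma}\label{lem:speed}
Assume \textup{(H1)} and \textup{(H2)}, and let
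\[
  c_1=\frac{\mu\cos\alpha-\nu(1-\cos\alpha)}\pi,\qquad c_2=\frac\omega\pi .
\]
There is $K=K(\omega,\|\theta_0\|_{L^2},r)$ such that on
$[-2R,0]\times[t_0-\tau,t_0]$
\[
  \frac Q\delta\le c_2\log^+\frac1\delta+K\quad\text{everywhere},\qquad
  \frac Q\delta\ge c_1\log\frac1\delta-K\quad\text{where }\delta\le r .
\]
\end{lemma}

\begin{proof}
Let $\delta\le r$. The bracket in $I(\rho)$ is at most $\omega$, so
$I(\rho)\le2\omega$. By (H2) the bracket is at least $\mu$ in the range
\eqref{eq:angles} and at least $-\nu$ elsewhere. Hence
\[
  I(\rho)\ge2\mu\cos\alpha-2\nu(1-\cos\alpha)-O(\omega\delta/\rho).
\]
Both bounds now follow from \eqref{eq:flux}. If $\delta>r$, apply Lemma
\ref{lem:flux} with $r$ replaced by $\delta$ to get $|Q|/\delta\le K$.
\end{proof}

\subsubsection{The key estimate}

The two bounds in Lemma \ref{lem:speed} have different leading coefficients, so
we cannot follow characteristics. We use a maximum principle for the area
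function instead. The next lemma concerns only the conservation law
\eqref{eq:cons}.

\begin{lemma}\label{lem:key}
Let $0<c_1\le c_2$, $K\ge0$, $V\in\R$, $\ell,\kappa>0$ and $0<\varepsilon<1$.
Let $m'\ge1$ and $m\ge m'+3$. Put $E=(c_2-c_1)m+2K$ and assume that
\begin{equation}\label{eq:gap}
  (1+\kappa)E<(1-\varepsilon)\,c_2\,(m-m').
\end{equation}
Set
\[
  w=V+K+c_2(m-1),\qquad s=\frac{(1+\kappa)\ell}{c_2(m-m')} .
\]
Let $\mathcal T$ be the closed triangle with vertices $(x_0-\kappa\ell,t_0)$,
$(x_0+\ell,t_0)$ and $(x_0+\ell-ws,\,t_0-s)$. Suppose $\delta>0$ and $Q$ are
$C^1$ on $\mathcal T$, satisfy $\delta_t+Q_x=0$, and obey
\begin{align}
  Q/\delta&\le V+c_2\log^+(1/\delta)+K&&\text{everywhere in }\mathcal T,
  \label{eq:up}\\
  Q/\delta&\ge V+c_1m-K&&\text{wherever }\delta=e^{-m}.\label{eq:low}
\end{align}
Then
\[
  \langle\delta\rangle_{[x_0,\,x_0+\ell]}\le\varepsilon e^{-m}
  \qquad\text{implies}\qquad
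  \langle\delta\rangle_{[x_0-\kappa\ell,\,x_0+\ell]}\le e^{-m'} .
\]
\end{lemma}

\begin{proof}
Write $\lambda=e^{-m}$, $\lambda'=e^{-m'}$ and $v=V+c_1m-K$. Choose $A$ with
$A_x=\delta$ and $A_t=-Q$, and let
\[
  W=A-\lambda(x-vt).
\]

We claim that $W$ attains its maximum over $\mathcal T$ on one of the two sides
that meet at time $t_0-s$. For $h>0$, suppose $W-ht$ has its maximum at a point
on neither of these sides. At that point $W_x=0$, so $\delta=\lambda$. Then
\eqref{eq:low} gives $W_t=-Q+\lambda v\le0$. Thus $W-ht$ is strictly larger at
the same $x$ and a slightly earlier time, which is impossible. Letting $h\to0$
proves the claim.

The right side of $\mathcal T$ moves with speed $w$. The left side moves with
speed $w'=V+K+c_2(m'-1)$. By \eqref{eq:up},
\[
  Q-w\delta\le c_2\,\delta\,\big(\log^+(1/\delta)-m+1\big)\le c_2\lambda ,
\]
because the middle expression is largest at $\delta=\lambda$. In the same way
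$Q-w'\delta\le c_2\lambda'$. Note that $w-v=E-c_2$, and that $w'<v$ by
\eqref{eq:gap}. So along the right side
\[
  \frac{\mathrm d}{\mathrm dt}W=-(Q-w\delta)-\lambda(w-v)\ge-\lambda E,
\]
and along the left side
\[
  \frac{\mathrm d}{\mathrm dt}W=-(Q-w'\delta)-\lambda(w'-v)\ge-c_2\lambda' .
\]
Integrating backward from $t_0$ and using the claim, we obtain
\[
  W(x_0,t_0)\le\max\big\{W(x_0+\ell,t_0)+s\lambda E,\;
  W(x_0-\kappa\ell,t_0)+sc_2\lambda'\big\}.
\]
By hypothesis, $W(x_0+\ell,t_0)\le W(x_0,t_0)-(1-\varepsilon)\lambda\ell$. By
\eqref{eq:gap}, $sE<(1-\varepsilon)\ell$. So the first entry of the maximum is
less than $W(x_0,t_0)$, and the inequality must hold with the second entry.
This says that
\[
  \int_{x_0-\kappa\ell}^{x_0}\delta(x,t_0)\dd x
  \le\kappa\ell\lambda+\frac{(1+\kappa)\ell\lambda'}{m-m'} .
\]
Adding the integral over $[x_0,x_0+\ell]$, we find that the mean over the whole
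interval is at most $\lambda+\lambda'/3\le\lambda'$.
\end{proof}

\subsubsection{Local coordinates for a regular front}

To apply Lemma \ref{lem:key} to closed curves, we need one coordinate system in
which both curves remain graphs for a short time in the past.

\begin{lemma}\label{lem:frame}
For a regular front there is a constant $C_1\ge1$ with the following property.
Let $0<d\le r\le r_0/8$, and suppose
\[
  \epsilon:=C_1\big(\vartheta(8r)+d/r\big)\le\tfrac1{10}.
\]
Let $t_0\ge d^2$ and $P\in\Gamma_b(t_0)$ with $\dist(P,\Gamma_a(t_0))\le d$,
and use the coordinates attached to $D_b(t_0)$ at $P$. Then for
$t\in[t_0-d^2,t_0]$, within the square $(-2r,2r)^2$,
\[
  D_a(t)=\{x_2>f(x_1,t)\},\qquad D_b(t)=\{x_2>g(x_1,t)\},
\]
where $|f(0,t)|,|g(0,t)|\le C_1d$ and $|f_x|,|g_x|\le\epsilon$.
\end{lemma}

\begin{proof}
Let $D$ be either domain. For $\zeta\in C_c^\infty$ we have
$\frac{\mathrm d}{\mathrm dt}\int_{D(t)}\zeta=\int_{D(t)}u\cdot\nabla\zeta$.
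Hence
\begin{equation}\label{eq:weak}
  \Big|\int_{D(t)}\zeta-\int_{D(t_0)}\zeta\Big|
  \le d^2\,\|\theta_0\|_{L^2}\|\nabla\zeta\|_{L^2},
\end{equation}
and the right side is unchanged when $\zeta$ is dilated.

Let $\zeta\geq0$ be a radial bump supported in a disc of radius $\rho\le r_0$
centered on $\partial D(t_0)$. Since $\vartheta\le1$, the set $D(t_0)$ carries
between $\frac14$ and $\frac34$ of the integral of $\zeta$. If $\partial D(t)$
misses the disc, then $D(t)$ carries all of it or none, and \eqref{eq:weak}
gives $\rho\le Cd$. For $C_1$ large, the ratio $d/r$ is small, and it follows
that $\partial D(t)$ has a point $P'$ within distance $Cd$ of $P$.

Let $n$ be the inner normal at $P'$, and put $\epsilon'=\vartheta(8r)+d/r$. In
$B(P',8r)$ the curve $\partial D(t)$ is a graph of slope at most
$\vartheta(8r)$ over its tangent line at $P'$. So, up to a set of area
$C\epsilon'r^2$, the set $D(t)\cap B(P,r)$ is the half-disc on which
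$(y-P)\cdot n>0$.

It remains to show $|n-e_2|\le C\epsilon'$. For $D_b(t_0)$ we take $P'=P$, and
then $n=e_2$. For $D_a(t_0)$ the bound follows from
$D_b(t_0)\subset D_a(t_0)$. For earlier times, use \eqref{eq:weak} with
\[
  \zeta(y)=\frac{y-P}r\,\phi\Big(\frac{y-P}r\Big),
\]
where $\phi\geq0$ is a fixed radial bump in the unit disc. The integral of this
$\zeta$ over the half-disc is $cr^2n$. Hence $n$ differs from its value at
$t_0$ by at most $C\epsilon'+Cd^2/r^2\le C\epsilon'$. Rotating the graph at
$P'$ through this small angle proves the lemma.
\end{proof}

The functions $f$ and $g$ are $C^1$ in $(x,t)$, because the curves are carried
by a $C^1$ flow. In these coordinates, upstream means clockwise along
$\Gamma_b$. We also record that for $P\in\Gamma_b(t)$,
\begin{equation}\label{eq:areadist}
  |F(t)\cap B(P,\ell)|\ge c\min\{\ell,\,r_0,\,\dist(P,\Gamma_a(t))\}^2 .
\end{equation}
This holds because a disc about $P$ that misses $\Gamma_a$ lies in $D_a$, and a
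quarter of it lies outside $D_b$ if its radius is at most $r_0$.

\subsection{Proofs of the Theorems}

\subsubsection{Proof of Theorem \ref{thm:harnack}}

The idea is that each use of Lemma \ref{lem:key} lengthens a thin interval by a
fixed factor, at the cost of a fixed factor in $N$. Take $c_1,c_2,K$ from Lemma
\ref{lem:speed}, and put
\[
  q=c_1/c_2\in(0,1],\qquad\kappa=q/8 .
\]

\begin{itemize}
\item \textbf{One step.} We claim that there is $n_*=C(1+1/\tau)$ such that,
  for $\ell<R$ and $n\ge n_*$,
  \begin{equation}\label{eq:step}
    N(\ell)\ge n\qquad\text{implies}\qquad N((1+\kappa)\ell)\ge\kappa n .
  \end{equation}
  Apply Lemma \ref{lem:key} with
  \[
    x_0=-\ell,\qquad V=0,\qquad\varepsilon=\kappa,\qquad m=n/2,\qquad
    m'=qm/4=\kappa n .
  \]
  For $n_*$ large we have $e^{-n}\le\varepsilon e^{-m}$, $e^{-m}\le r$,
  $m'\ge1$, $m-m'\ge3$ and $m\ge5K/c_1$. Since $2(1+\kappa)K\le\frac94K$ and
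  $K\le qc_2m/5$,
  \[
    (1+\kappa)E\le\Big(1-\frac{7q}8\Big)c_2m+\frac94K
    <\Big(1-\frac{3q}8\Big)c_2m\le(1-\varepsilon)c_2(m-m').
  \]
  This is \eqref{eq:gap}. Next, $s\le3\ell/(c_2n)$, which is at most $\tau$ if
  $n_*\ge3R/(c_2\tau)$. Also $0\le w\le\frac65c_2m$, so $ws<2\ell$. Thus
  $\mathcal T\subset[-2R,0]\times[t_0-\tau,t_0]$, and Lemma \ref{lem:speed}
  supplies \eqref{eq:up} and \eqref{eq:low}. This proves \eqref{eq:step}.

\item \textbf{Iteration.} Let $j$ be the least integer with
  $(1+\kappa)^j\ell\ge R$. If $\kappa^jN(\ell)\ge n_*$, we can apply
  \eqref{eq:step} $j$ times, which gives
  $N((1+\kappa)^j\ell)\ge\kappa^jN(\ell)$. Since $(1+\kappa)^j\ell\le\frac98R$,
  it follows that $N(R)\ge\kappa^jN(\ell)-1$. In either case
  \[
    N(\ell)\le\kappa^{-j}\max\{n_*,\,N(R)+1\}.
  \]
  Finally, $\kappa^{-j}\le\kappa^{-1}(R/\ell)^\gamma$ with
  $\gamma=\log(1/\kappa)/\log(1+\kappa)$. This gives \eqref{eq:harnack}.\qed
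\end{itemize}

\subsubsection{Proof of Theorem \ref{thm:arc}}

Suppose the theorem fails. Then there are times $t_n$ and points
$P_n\in\Gamma_b(t_n)$ such that
\begin{equation}\label{eq:thin}
  |F(t_n)\cap B(P_n,\ell)|\to0\qquad\text{for some fixed }\ell>0 .
\end{equation}
By \eqref{eq:areadist}, $\dist(P_n,\Gamma_a(t_n))\to0$. Fix $T_0\in(0,T)$. The
curves stay a positive distance apart on $[0,T_0]$, so $t_n\ge T_0$ for large
$n$.

\begin{itemize}
\item \textbf{Propagation upstream.} Fix $r$ and $d$ in Lemma \ref{lem:frame}
  so that $d^2\le T_0$, and so that $\alpha=\arctan\epsilon$ satisfies
  $\mu\cos\alpha>\omega(1-\cos\alpha)$. In the coordinates at $P_n$, (H1) and
  (H2) hold with $\nu=\omega$ and $\tau=d^2$, and with both lengths $R$ and $r$
  of Theorem \ref{thm:harnack} equal to $r/2$.

  We have $\delta(0,t_n)\to0$. So for a small fixed $\ell'$, the part of the
  front over $[-\ell',0]$ lies in $B(P_n,\ell)$. By \eqref{eq:thin},
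  $N(\ell')\to\infty$. Theorem \ref{thm:harnack} then gives $N(r/2)\to\infty$.
  Since $\delta$ is uniformly Lipschitz, $\delta(\cdot,t_n)\to0$ uniformly on
  $[-r/2,0]$. In particular, \eqref{eq:thin} holds again at the points of
  $\Gamma_b(t_n)$ over $x=-r/4$. These lie clockwise from $P_n$, at arc length
  at least $r/4$.

\item \textbf{Around the curve.} Each disc of radius $r_0$ centered on
  $\Gamma_b(t)$ contains length at most $Cr_0$ of $\Gamma_b(t)$ and area at
  least $cr_0^2$ of $D_b(t)$. The area of $D_b(t)$ is conserved, so the length
  of $\Gamma_b(t)$ is bounded. After a fixed number of repetitions of the first
  step, we therefore obtain
  \[
    h_n:=\max_{P\in\Gamma_b(t_n)}\dist(P,\Gamma_a(t_n))\to0 .
  \]

\item \textbf{Conservation of area.} Let $y\in F(t_n)$ have distance less than
  $r$ from $\Gamma_b(t_n)$. Lemma \ref{lem:frame}, applied at the point of
  $\Gamma_b(t_n)$ nearest to $y$, shows that this distance is at most $2h_n$.
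  Since $F(t_n)$ is connected, all of it lies within $2h_n$ of
  $\Gamma_b(t_n)$. Hence $|F(t_n)|\le Ch_n\to0$. This contradicts
  $|F(t_n)|=|F(0)|>0$.\qed
\end{itemize}

\subsubsection{Proof of Theorem \ref{thm:point}}

At small scales the front is almost flat, and if its sides are regular then
$c_1/c_2$ is close to $1$. The loss in Lemma \ref{lem:key} is then essentially
additive, and this leads to a power law. Define
\[
  n(\ell)=\log\frac\ell{S(\ell)},
\]
which is finite by Theorem \ref{thm:arc}. The following recursion will be used
for Theorem \ref{thm:modulus} as well.

\begin{lemma}\label{lem:rec}
For a regular front there are $C_2\ge1$ and $\ell_0>0$ with the following
property. Let $\ell\le\ell_0$ and $r=\ell^{1/8}$, and suppose
\[
  \eta(\ell):=\frac{2\sigma(3r)}\mu+C_2\big(\vartheta(8r)+r\big)\le\frac1{40}.
\]
Then
\begin{equation}\label{eq:rec}
  n(\ell)\le\max\Big\{3\log\frac1\ell,\ \frac{n(2\ell)+B}{1-18\eta(\ell)}\Big\},
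\end{equation}
where $B$ is an absolute constant times $\omega/\mu$.
\end{lemma}

\begin{proof}
Take $t_0<T$ and $P\in\Gamma_b(t_0)$ such that $S:=|F(t_0)\cap B(P,\ell)|$
satisfies $S\le\ell^4$. It suffices to prove
\begin{equation}\label{eq:goal}
  n(2\ell)\ge(1-18\eta)\log(\ell/S)-B .
\end{equation}
All assertions below hold once $\ell_0$ is small enough.

\emph{Coordinates.} By \eqref{eq:areadist},
$\dist(P,\Gamma_a(t_0))\le C\ell^2$. As in the previous proof, this forces
$t_0\ge T_0$. Apply Lemma \ref{lem:frame} with $d=\ell^{1/4}$, so that
$\epsilon=C_1(\vartheta(8r)+r)$. We work in the window
\[
  |x|\le\ell^{1/2},\qquad t_0-\ell^{1/2}\le t\le t_0 .
\]
In this window $|X|\le Cd$ and $\delta\le Cd\le r$. By Lemma \ref{lem:flux},
\[
  |V_r(X,t)-V_r(P,t_0)|\le C\big(d/r+\ell^{1/2}/r^3\big)\le\omega .
\]

\emph{Speed.} Every point of $B(X,r)$ is within $3r$ of both curves. In the
range \eqref{eq:angles}, with $\tan\alpha=\epsilon$, the bracket in $I(\rho)$
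therefore lies in $[\mu,\mu+2\sigma(3r)]$. Elsewhere its absolute value is at
most $\omega$. Hence
\[
  |I(\rho)-2\mu|\le4\sigma(3r)+O(\omega\epsilon+\omega\delta/\rho)
  \le2\mu\eta+O(\omega\delta/\rho),
\]
if $C_2$ is large enough. Put
\[
  c_1=\frac\mu\pi(1-\eta),\qquad c_2=\frac\mu\pi(1+\eta),\qquad
  V=V_r(P,t_0)-c_2\log\frac1r .
\]
Then $|V|\le C/r$. By \eqref{eq:flux} and $c_1\le c_2$, there is $K=O(\omega)$
such that, throughout the window,
\[
  V+c_1\log(1/\delta)-K\le Q/\delta\le V+c_2\log(1/\delta)+K .
\]

\emph{Enlarging the thin interval.} The part of the front over
$[-\ell/2,\ell/2]$ lies in $B(P,\ell)$. So the mean of $\delta$ there is at
most $\frac12e^{-m}$, where $m=\log(\ell/2S)$. Apply Lemma \ref{lem:key} with
\[
  x_0=-\ell/2,\qquad\kappa=3,\qquad\varepsilon=\tfrac12,\qquad
  m'=m-3-9E/c_2 .
\]
This choice satisfies \eqref{eq:gap}. Since
$\eta m\le E/c_2\le2\eta m+O(\omega/\mu)$, we have
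\[
  m'\ge(1-18\eta)m-O(\omega/\mu)\ge1,\qquad m-m'\ge\max\{3,9\eta m\}.
\]
It follows that $s\le C\ell$. Using $\eta\ge r$, we also get
\[
  |w|s\le C\ell/r+C\ell/\eta\le C\ell^{7/8}.
\]
So $\mathcal T$ lies in the window, and Lemma \ref{lem:key} gives
$\langle\delta\rangle_{[-7\ell/2,\,\ell/2]}\le e^{-m'}$.

Let $P'$ be the point of $\Gamma_b(t_0)$ over $x=-3\ell/2$. Then
$|F(t_0)\cap B(P',2\ell)|\le4\ell e^{-m'}$, and so $n(2\ell)\ge m'-\log2$.
Since $\omega/\mu\ge1$, this proves \eqref{eq:goal}.
\end{proof}

We now prove the two assertions of Theorem \ref{thm:point}.

\begin{itemize}
\item \textbf{The power law.} By hypothesis, $\eta(\ell)\to0$ like a power of
  $\ell$. Decrease $\ell_0<1$ so that, with $\ell_j=2^{-j}\ell_0$, we have
  $\eta(\ell_j)\le\frac1{40}$ for all $j$ and
  $\prod_{j\ge1}(1-18\eta(\ell_j))^{-1}\le2$. Induction on $j$ in
  \eqref{eq:rec} gives
  \[
    n(\ell_j)\le\prod_{i=1}^j\big(1-18\eta(\ell_i)\big)^{-1}
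    \Big(|n(\ell_0)|+3\log\frac1{\ell_0}+j(B+3)\Big)\le C+2j(B+3).
  \]
  Since $S$ is nondecreasing, \eqref{eq:power} follows for any
  $p\ge2(B+3)/\log2$. This lower bound for $p$ is $O(\omega/\mu)$.

\item \textbf{Separation.} Suppose $\dmin=\dmin(t_0)$ is small. Then
  $t_0\ge T_0$. Use Lemma \ref{lem:frame}, with $r$ and $d$ fixed, at a point
  $P\in\Gamma_b(t_0)$ where the distance is attained. Then
  $\delta(0,t_0)\le2\dmin$. By \eqref{eq:holder}, $|\delta_x|\le C\delta^\beta$,
  so $\delta^{1-\beta}$ is Lipschitz. Consequently $\delta\le C\dmin$ for
  $|x|\le\ell:=\dmin^{1-\beta}$. Comparing with \eqref{eq:power},
  \[
    c\,\ell^{1+p}\le S(\ell)\le C\ell\,\dmin,\qquad\text{so}\qquad
    \dmin^{\,1-p(1-\beta)}\ge c .
  \]
  The exponent is positive, so $\dmin$ is bounded below.\qed
\end{itemize}

\subsubsection{Proof of Theorem \ref{thm:modulus}}

The idea is to choose a front whose jump is nearly as large as possible. Its
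sides are then nearly constant, and Lemma \ref{lem:rec} applies.

\begin{itemize}
\item \textbf{Choice of the front.} Let
  $\tilde\theta=\min\{b,\max\{a,\theta\}\}$. Let $\tilde\omega(r)$ be the
  supremum, over all times, of the oscillation of $\tilde\theta$ on closed discs
  of radius $r$. We must show that $\mu_*:=\tilde\omega(0+)$ is zero.

  Suppose $\mu_*>0$. After passing to a subsequence, there are pairs of points
  at distance tending to zero, at equal times, at which $\tilde\theta$ tends to
  values $z_-$ and $z_+=z_-+\mu_*$. Let $h>0$ be small, and choose
  $z_-<a'<b'<z_+$ with $\mu':=b'-a'\ge\mu_*/(1+h)$. The level curves $\theta=a'$
  and $\theta=b'$ bound a regular front. From now on $\sigma$, $n$ and $\dmin$
  refer to this front. By construction, $\inf_t\dmin(t)=0$.

\item \textbf{Its sides are nearly constant.} If $y$ is within $r$ of both
  curves, then $\tilde\theta$ takes the values $a'$ and $b'$ in the closed disc
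  of radius $r$ about $y$. Hence
  $\dist(\tilde\theta(y),[a',b'])\le\tilde\omega(r)-\mu'$. By hypothesis,
  $|\theta(y)-\tilde\theta(y)|\to0$ uniformly as $r\to0$. Therefore
  $\sigma(0+)\le h\mu'$, and $\eta(\ell)\le3h$ for small $\ell$. For $h$ small
  enough, iterating \eqref{eq:rec} gives
  \begin{equation}\label{eq:subpower}
    n(\ell)\le C\ell^{-C_3h}\qquad\text{for }\ell\le1,
  \end{equation}
  where $C_3$ is absolute. Fix $h$ so that also $C_3hk<1$.

\item \textbf{Conclusion.} Take a time at which $M=\log(1/\dmin)$ is large, and
  use the coordinates of Lemma \ref{lem:frame} at a closest point. Since
  $\delta\ge\dmin$, the hypothesis on $\xi$ gives
  $|\partial_x\log\delta|\le CM^k$. So $\delta\le C\dmin$ for
  $|x|\le\ell:=M^{-k}$, and hence $n(\ell)\ge M-C$. With \eqref{eq:subpower}
  this yields $M\le C+CM^{C_3hk}$. Thus $M$ is bounded, which contradicts
  $\inf_t\dmin(t)=0$.\qed
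\end{itemize}

\end{document}
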